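\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{Poly}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title[Successive minima of cubic, quartic and quintic rings]{A Short Proof of the Density Theorems for Successive Minima of Cubic, Quartic and Quintic Rings}
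\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11H50 (primary), 11H06, 11P21, 11R45 (secondary)}
\keywords{Successive minima; Orders; Prehomogeneous vector spaces; Geometry of numbers}

\begin{document}

\begin{abstract}
An order in a number field is a lattice. How often are its successive minima prescribed powers of its discriminant? In degrees $3$, $4$ and $5$, Vemulapalli showed that the growth exponent of the count is piecewise linear and is supported on a finite union of polytopes. We give a short proof that treats the three degrees at once. The upper bound comes from the finiteness of the number of real orbits in the parametrizing space. The lower bound comes from rescaling and perturbing a single ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a \emph{nondegenerate ring of rank $n$}, that is, an order in an \'etale $\QQ$-algebra of degree $n$, and let $\Delta=|\Disc R|$. The $n$ homomorphisms $\sigma\colon R\to\CC$ make $R$ a lattice, with $|\xi|^2=\frac1n\sum_\sigma|\sigma(\xi)|^2$. Its successive minima $\lambda_0(R)\le\dots\le\lambda_{n-1}(R)$ have product of order $\Delta^{1/2}$ by Minkowski's second theorem, but that theorem does not say how the product is shared among them.

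\begin{question}
Given exponents $p_1,\dots,p_{n-1}$, how many rings with $\Delta\le X$ and with a given Galois group have $\lambda_i(R)$ of order $\Delta^{p_i}$ for every $i$?
\end{question}

\subsection{History}
Vemulapalli \cite{V} found the growth exponent of this count for all rings of rank $n=3,4,5$ and for those with group $S_n$, keeping track of a resolvent ring when $n\ge4$. The same paper treats maximal cubic rings and, in part, the group $D_4$. It attributes the question and the case of $S_3$ to Chiche-lapierre \cite{chiche}, and describes analogous work of Zhao and of Patel on curves. For later work on curves see \cite{VV,FV}. The equidistribution theorems of Terr and of Bhargava and Harron \cite{BH} concern typical $S_n$-rings, for which all the $p_i$ are equal.

\subsection{Overview of results}
We reprove all the theorems of \cite{V} on density functions, and we determine the polytopes that occur in them. We do not discuss the supplementary results of \cite{V} on binary $n$-ic forms and on families of rings attached to vertices.

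\subsubsection{Defining the density functions}
For $n=4$ put $(r,\kappa)=(3,1)$, and for $n=5$ put $(r,\kappa)=(6,3)$. A \emph{pair} is an isomorphism class of $(R,S)$, where $R$ is a nondegenerate ring of rank $n$ and $S$ is a resolvent ring of $R$, of rank $r$, in the sense of Bhargava \cite{III,IV}. For $n=3$ a ``pair'' is just $R$, and everything that refers to $S$ is to be omitted. The \emph{group} of a pair is the Galois group of $R\otimes\QQ$, a subgroup of $S_n$ up to conjugacy. The \emph{point} of a pair with $\Delta>1$ is
\[
\bigl(\log_\Delta\lambda_1(R),\dots,\log_\Delta\lambda_{n-1}(R),\ \log_\Delta\lambda_1(S),\dots,\log_\Delta\lambda_{r-1}(S)\bigr).
\]
It lies in $\RR^2$, $\RR^5$ or $\RR^9$, whose elements we write as $p=(p_1,\dots,p_{n-1},q_1,\dots,q_{r-1})$.

\begin{definition}[\cite{V}]
Let $\cF(p,M,X)$ be the set of pairs with $1<\Delta\le X$ whose point is within $M/\log X$ of $p$ in every coordinate. Let $\poly_n$ be the set of $p$ such that every neighborhood of $p$ contains the points of infinitely many pairs. Define $\cF(p,M,G,X)$ and $\poly_n(G)$ in the same way, using only pairs with group $G$. The \emph{density functions} $d_{M,n}(p)$ and $d_{M,G}(p)$ are the limits of $\log(\#\cF+1)/\log X$ as $X\to\infty$, for these two sets $\cF$.
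\end{definition}

The \emph{weights} $w_\iota(p)$ are the following $4$, $12$ or $40$ functions:
\begin{equation}\label{weights}
\begin{array}{lll}
n=3:& p_i+p_j+p_k-\frac12 & (1\le i\le j\le k\le2),\\[2pt]
n=4:& p_i+p_j-q_k & (1\le i\le j\le3,\ 1\le k\le2),\\[2pt]
n=5:& \frac12+p_k-q_i-q_j & (1\le i<j\le5,\ 1\le k\le4).
\end{array}
\end{equation}
Put
\[
\rho(p)=\sum_{i<j}(p_j-p_i)+\sum_{i<j}(q_j-q_i),\qquad
\delta(p)=1-\rho(p)+\sum_\iota\max\{0,-w_\iota(p)\},
\]
and let $\cC$ be the polytope
\[
0\le p_1\le\dots\le p_{n-1},\qquad \sum p_i=\tfrac12,\qquad 0\le q_1\le\dots\le q_{r-1},\qquad \sum q_j=\tfrac\kappa2.
\]

\subsubsection{Theorem statements}
In this introduction $M$ is any number exceeding a suitable absolute constant $M_0$. Estimates are for $X\to\infty$, with implied constants depending on $p$ and $M$. The main theorem is the following.

\begin{theorem}[Vemulapalli]\label{main}
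Let $n\in\{3,4,5\}$.
\begin{enumerate}
\item If $p\in\poly_n$, then $\#\cF(p,M,X)\asymp X^{\delta(p)}$. Otherwise $\#\cF(p,M,X)\ll1$.
\item If $p\in\poly_n(S_n)$, then $\#\cF(p,M,S_n,X)\asymp X^{\delta(p)}$. Otherwise $\#\cF(p,M,S_n,X)\ll1$.
\end{enumerate}
In particular, $d_{M,n}$ and $d_{M,S_n}$ equal $\delta$ on $\poly_n$ and $\poly_n(S_n)$ respectively, and vanish elsewhere.
\end{theorem}

This contains Theorems 1.4, 1.15, 1.16, 1.19 and 1.20 of \cite{V} and the first half of Theorem 1.8 there.

Pairs are parametrized by the nondegenerate orbits of a group $\Gamma$ on a lattice $V_\ZZ$, whose coordinates $v_\iota$ are indexed like the weights (\S\ref{param}). For nondegenerate $u\in V_\ZZ$, let $\Gal(u)$ be the group of its pair, and put
\[
P_u=\{p\in\cC : w_\iota(p)\ge0\text{ whenever }u_\iota\ne0\}.
\]
This polytope depends only on which coordinates of $u$ vanish. The next theorem is a coordinate form of the description by flags in \cite{V}.

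\begin{theorem}\label{support}
For every $G\subseteq S_n$, the set $\poly_n(G)$ is the union of the finitely many polytopes $P_u$ with $\Gal(u)=G$.
\end{theorem}

\subsubsection{Sketch of proof}
As in \cite{V}, we count integer points in a skew region and divide by the number of short bases of a pair. We also take from \cite{V} the use of diagonal rescaling to produce limit points, and of congruences to force the group $S_n$. Two changes shorten the argument.

The first concerns reduction theory. In \cite{V}, short bases are matched with small coefficients separately in each degree. This uses formulas for the resolvent maps, dual bases, estimates for the entries of the multiplication tables, and a lemma on directed graphs. We use only that each nondegenerate $v\in V_\RR$ determines a norm, continuously and equivariantly, and that there are finitely many real orbits (Lemma \ref{key}). This norm appears in \cite{BH}, and translates of a bounded subset of $V_\RR$ are familiar from Bhargava's averaging method \cite{quintic}.

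The second concerns lower bounds. Instead of a box around the origin, we rescale a small cube around one nondegenerate $u\in V_\ZZ$, and keep the integer points congruent to $u$. \emph{Every} such point has the right successive minima and a discriminant of the right size, and its group contains all the cycle types of $\Gal(u)$. Moreover, the hypothesis $p\in\poly_n(S_n)$ itself supplies $u$. So Theorem \ref{main} needs no explicit examples and no knowledge of the facets of the polytopes. Davenport's lemma, Hilbert irreducibility and computer calculations are not used anywhere.

Theorems \ref{main} and \ref{support} are proved in \S\ref{uniform}. The complements below are deduced in \S\S\ref{cubic}--\ref{quinticsec}.

\subsection{Results on cubic rings}
Here $\cC$ is the segment from $(0,1/2)$ to $(1/4,1/4)$, and on it $\delta(p)=1-(p_2-p_1)+\max\{0,1/2-3p_1\}$. Let $\cC'$ be the segment from $(1/6,1/3)$ to $(1/4,1/4)$.

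\begin{theorem}[{cf.\ \cite[Theorems 1.6 and 1.8]{V}}]\label{cubicthm}
We have $\poly_3=\cC$ and $\poly_3(S_3)=\poly_3(A_3)=\cC'$. For $p\in\cC'$, each of $\cF(p,M,X)$ and $\cF(p,M,S_3,X)$ contains $\asymp X^{1-(p_2-p_1)}$ maximal rings. For $p=(0,1/2)$, the first set contains $\asymp X$ maximal rings. In all other cases these sets contain $O(1)$ maximal rings.
\end{theorem}

\subsection{Results on quartic rings}

\begin{theorem}[{cf.\ \cite[Theorems 5.2--5.4]{V}}]\label{quarticpoly}
As subsets of $\cC$,
\begin{align*}
\poly_4(S_4)&=\{q_1\le2p_1,\ q_2\le2p_2,\ q_2\le p_1+p_3\},\\
\poly_4(D_4)&=\{q_1\le2p_1,\ q_2\le2p_2\},\\
\poly_4&=\{q_1\le2p_1,\ q_2\le p_2+p_3\}\cup\{q_1\le p_1+p_2,\ q_2\le p_1+p_3\}.
\end{align*}
\end{theorem}

The last line corrects \cite[Theorem 5.4]{V}, which lists a third polytope $\{q_2\le p_1+p_3,\ q_2\le2p_2\}$. That polytope contains $(0,\frac15,\frac3{10},\frac14,\frac14)$, which lies in neither of the other two. The two conics proposed there to realize it fail to meet transversally at $(1:0:0)$. The density theorems are stated in terms of limit points and are not affected.

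\begin{theorem}[{cf.\ \cite[Theorem 1.17]{V}}]\label{dfour}
Put $\delta'(p)=1-\rho(p)+\sum_{j=1}^3(q_2-p_1-p_j)$.
\begin{enumerate}
\item If $p\in\poly_4(D_4)\setminus\poly_4(S_4)$, then $\delta'(p)=\delta(p)$ and $\#\cF(p,M,D_4,X)\asymp X^{\delta(p)}$.
\item If $p\notin\poly_4(D_4)$, then $\#\cF(p,M,D_4,X)\ll1$.
\item If $p\in\poly_4(D_4)$, then $\#\cF(p,M,D_4,X)\gg X^{\delta'(p)}$.
\end{enumerate}
\end{theorem}

\subsection{Results on quintic rings}

\begin{theorem}[{cf.\ \cite[Theorem 6.2]{V}}]\label{quinticpoly}
The set $\poly_5(S_5)$ is cut out of $\cC$ by the seven inequalities
\begin{equation}\label{seven}
q_i+q_j\le\tfrac12+p_k\qquad(1\le i<j\le5,\ \ 1\le k\le4,\ \ i+j=k+4).
\end{equation}
It contains $\poly_5(G)$ for every transitive $G\subseteq S_5$.
\end{theorem}

\section{Setup}\label{setup}

Until \S\ref{density}, implied constants are absolute unless a subscript says otherwise.

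\subsection{Lattices}
For a nondegenerate ring $R$ of rank $m\le6$, give $(R/\ZZ)\otimes\RR$ the norm $\|\xi\|=|\xi-\Tr(\xi)/m|$. This is the length of the component of $\xi$ orthogonal to $1$.

\begin{lemma}\label{lattice}
The successive minima $\mu_1,\dots,\mu_{m-1}$ of $R/\ZZ$ satisfy $\mu_i\asymp\lambda_i(R)\gg1$, and their product is $\asymp|\Disc R|^{1/2}$. Some basis $(\alpha_i)$ of $R/\ZZ$ satisfies $\|\sum x_i\alpha_i\|\asymp\max_i|x_i|\lambda_i(R)$ for all real $x_i$.
\end{lemma}

\begin{proof}
If $\xi\in R\setminus\ZZ$, then $m\xi-\Tr\xi$ is a nonzero element of $R$, so one of its complex images has absolute value at least $1$. Thus $\mu_1\gg1$. Every $\xi\in R/\ZZ$ has a lift of length at most $\|\xi\|+1$, so $\mu_i\le\lambda_i(R)\le\mu_i+1$. The product formula is Minkowski's second theorem.

Finally, every lattice has a basis with $\|\alpha_i\|\asymp\mu_i$, such as a Minkowski basis \cite[Lecture X]{siegel}. The covolume is then $\asymp\prod\|\alpha_j\|$. Hadamard's inequality, with $\alpha_i$ replaced by $\sum x_j\alpha_j$, gives $|x_i|\,\|\alpha_i\|\ll\|\sum x_j\alpha_j\|$. The opposite bound is the triangle inequality.
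\end{proof}

\subsection{The parametrizations}\label{param}
Let $x=(x_1,\dots,x_{n-1})$ be a row of variables. Let $\cG=\GL_2$ for $n=3$. For $n=4,5$, let $\cG$ consist of the block matrices $\gamma=\diag(g,h)\in\GL_{n-1}\times\GL_{r-1}$ with $\det h=\pm(\det g)^\kappa$. Thus $\Gamma=\cG_\ZZ$ is all of $\GL_{n-1}(\ZZ)\times\GL_{r-1}(\ZZ)$. The space $V$ and the action of $\cG$ on it are as follows.
\[
\begin{array}{cll}
n&\text{element $v(x)$ of $V$}&(\gamma v)(x)\\ \hline
3&\text{a cubic form}&(\det g)^{-1}\,v(xg)\\
4&\text{a row $(A(x),B(x))$ of quadratic forms}&v(xg)\,h^{-1}\\
5&\text{an alternating $5\times5$ matrix of linear forms}&(\det g)\,(h^{-1})^t\,v(xg)\,h^{-1}
\end{array}
\]
The coordinates $v_\iota$ are the coefficients of these forms. We quote the following algebraic facts. Parts (1)--(3) are collected in \cite[\S2]{BH}. For (4) see also \cite{WY}.

\begin{theorem}[Delone--Faddeev \cite{DF}, see also \cite{BST}; Bhargava \cite{III,IV}]\label{par}\leavevmode
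\begin{enumerate}
\item Each $v\in V_\ZZ$ determines rings $R_v$ and $S_v$, whose multiplication tables are integer polynomials in $v$. Put $\Disc v=\Disc R_v$, and call $v$ nondegenerate if this is nonzero. Then $\Disc S_v$ is $\Disc v$ for $n=4$ and $(16\Disc v)^3$ for $n=5$. The map $v\mapsto(R_v,S_v)$ is a bijection from nondegenerate $\Gamma$-orbits to pairs.
\item For $k=\ZZ$, $\QQ$ or $\RR$ and nondegenerate $v\in V_k$, the same tables define $k$-algebras $R_v$ and $S_v$, with bases $\alpha$ of $R_v/k$ and $\beta$ of $S_v/k$, written as columns. Replacing $v$ by $\gamma v$ with $\gamma\in\cG_k$ gives the same algebras with bases $\pm g\alpha$ and $\pm h\beta$.
\item The group $\cG_\RR$ has finitely many nondegenerate orbits on $V_\RR$.
\item For $v\in V_\ZZ$, let $Z_v\subset\PP^{n-2}_\QQ$ be the zero scheme of the cubic form, of $A$ and $B$, or of the five $4\times4$ Pfaffians. Then $v$ is nondegenerate if and only if $Z_v$ consists of $n$ reduced geometric points. In that case these points span $\PP^{n-2}$, and $Z_v\cong\Spec(R_v\otimes\QQ)$.
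\end{enumerate}
\end{theorem}

Our action is the usual one, with $h$ acting through the dual representation and the scalars renormalized, so its orbits are the usual ones. The normalization removes determinant factors from (2). Indeed, for $n=3,4,5$ respectively, multiplying $v$ by $c$ multiplies the bases by $c$, by $(c^2,c^3)$, or by $(c^5,c^{12})$, and these scalar matrices lie in $\cG$ and act on $V$ as $c$. Part (4) is not needed for Theorems \ref{main} and \ref{support}.

For $p\in\cC$ and $X>0$, let $X^p=\diag(X^{p_1},\dots,X^{p_{n-1}},X^{q_1},\dots,X^{q_{r-1}})\in\cG_\RR$. The table and part (2) give
\begin{equation}\label{scaling}
(X^pv)_\iota=X^{w_\iota(p)}v_\iota,\qquad \Disc(X^pv)=X\Disc v.
\end{equation}
Adding up \eqref{weights} gives $\sum_\iota w_\iota(p)=1$ on $\cC$. Hence
\begin{equation}\label{delta}
\delta(p)=\sum_\iota\max\{0,w_\iota(p)\}-\rho(p)\qquad(p\in\cC).
\end{equation}

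\section{Successive minima of rings of rank $3$, $4$ and $5$}\label{uniform}

We first develop reduction theory (\S\ref{reduction}) and use it to find $\poly_n(G)$ (\S\ref{computingpoly}). We then count (\S\ref{bounds}) and prove the main theorem (\S\ref{density}). The letters $C,D,X$ denote real numbers $\ge1$.

\subsection{Reduction theory}\label{reduction}
A nondegenerate $v\in V_\RR$ defines a norm $\|z\|_v=\max\{\|x\alpha\|,\|y\beta\|\}$ on rows $z=(x,y)\in\RR^{n-1}\times\RR^{r-1}$. By Theorem \ref{par}(2),
\begin{equation}\label{equivariance}
\|z\|_{\gamma v}=\|z\gamma\|_v\qquad(\gamma\in\cG_\RR).
\end{equation}

\begin{definition}
Let $\Omega_C$ be the set of nondegenerate $v\in V_\RR$ such that $C^{-1}|z|_\infty\le\|z\|_v\le C|z|_\infty$ for all $z$.
\end{definition}

\begin{lemma}\label{key}\leavevmode
\begin{enumerate}
\item Every nondegenerate $u\in V_\RR$ has a neighborhood contained in some $\Omega_C$.
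\item Let $u\in\Omega_C$ and $\gamma\in\cG_\RR$. If $\gamma u\in\Omega_D$, then the entries of $\gamma^{\pm1}$ are bounded by $CD$. If the entries of $\gamma^{\pm1}$ are bounded by $D$, then $\gamma u\in\Omega_{5CD}$.
\item The coordinates of every $v\in\Omega_C$ are $O(C^7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The numbers $\sigma(\xi)$ are the eigenvalues of multiplication by $\xi$, so they vary continuously with $\xi$ and the multiplication table. Thus $\|z\|_v$ is continuous in $(z,v)$. It is positive on the compact set $|z|_\infty=1$.

(2) If $\gamma u\in\Omega_D$, then $|z\gamma|_\infty\le C\|z\gamma\|_u=C\|z\|_{\gamma u}\le CD|z|_\infty$. Exchanging $u$ and $\gamma u$ gives the bound for $\gamma^{-1}$. The second claim follows from \eqref{equivariance}, since the blocks of $\gamma$ have size at most $5$.

(3) Fix representatives for the finitely many nondegenerate real orbits, and write $v=\gamma u$ with $u$ among them. By (2), the entries of $\gamma^{\pm1}$ are $O(C)$. The action has degree at most $7$ in these entries.
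\end{proof}

\begin{lemma}\label{dictionary}
Let $p\in\cC$.
\begin{enumerate}
\item If $v\in V_\ZZ\cap X^p\Omega_C$, then $\lambda_i(R_v)\asymp_CX^{p_i}$, $\lambda_j(S_v)\asymp_CX^{q_j}$ and $\Delta\asymp_CX$.
\item If each $\lambda_i(R)$ is within a factor $C$ of $X^{p_i}$, and each $\lambda_j(S)$ is within a factor $C$ of $X^{q_j}$, then the $\Gamma$-orbit of the pair $(R,S)$ meets $X^p\Omega_{O(C)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{equivariance}, $v\in X^p\Omega_C$ means that $\|z\|_v$ is always within a factor $C$ of $|zX^p|_\infty$. The successive minima of $\ZZ^{n-1}$ for the norm $\max_i|x_i|X^{p_i}$ are the numbers $X^{p_i}$, and likewise for the $q_j$. So (1) follows from Lemma \ref{lattice}. For (2), use $\Gamma$ to pass to the bases provided by that lemma.
\end{proof}

\begin{lemma}\label{multiplicity}
Let $p\in\cC$ and $v\in V_\ZZ\cap X^p\Omega_C$. The orbit $\Gamma v$ has $\ll_CX^{\rho(p)}$ points in $X^p\Omega_C$, and $\gg X^{\rho(p)}$ points in $X^p\Omega_{O(C)}$.
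\end{lemma}

\begin{proof}
Write $v=X^pu$. For $\gamma\in\Gamma$ we have $\gamma v=X^p\gamma'u$, where $\gamma'=X^{-p}\gamma X^p$. The entries of $\gamma'$ are bounded by $D$ exactly when
\[
|g_{ij}|\le DX^{p_i-p_j}\quad\text{and}\quad|h_{ij}|\le DX^{q_i-q_j}\quad\text{for all }i,j.
\]
If $\gamma v\in X^p\Omega_C$, these hold with $D=C^2$ by Lemma \ref{key}(2). This leaves $\ll_CX^{\rho(p)}$ choices of $\gamma$.

Conversely, at least $X^{\rho(p)}$ unipotent lower triangular $\gamma\in\Gamma$ satisfy the inequalities with $D=1$. For these, $\gamma'$ and its inverse are bounded, so $\gamma v\in X^p\Omega_{O(C)}$. It remains to bound the stabilizer of $v$ in $\Gamma$. It preserves the norm $\|\cdot\|_v$, so it is finite. By Minkowski, a finite group of integer matrices embeds in its reduction modulo $3$, so the order of the stabilizer is $O(1)$.
\end{proof}

\subsection{Computing $\poly_n(G)$}\label{computingpoly}

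\begin{proof}[Proof of Theorem \ref{support}]
Pairs with bounded $\Delta$ have bounded successive minima. By Lemma \ref{dictionary}(2) with $X=1$ and Lemma \ref{key}(3), there are finitely many of them.

Let $p\in\poly_n(G)$, and take distinct pairs with group $G$ whose points tend to $p$. Then $\Delta\to\infty$, so $p\in\cC$ by Lemma \ref{lattice}. Apply Lemma \ref{dictionary}(2) with $X=\Delta$ and $C=\Delta^{o(1)}$. By Lemma \ref{key}(3) and \eqref{scaling}, the pairs have representatives $u\in V_\ZZ$ with $|u_\iota|\le\Delta^{w_\iota(p)+o(1)}$. Eventually every coordinate of negative weight is zero, and then $p\in P_u$.

Conversely, let $\Gal(u)=G$, and let $p\in P_u$ be rational, with common denominator $b$. For $X=m^b$ with $m$ a positive integer, $X^pu$ is integral by \eqref{scaling}. Its group is $G$, because $X^p\in\cG_\QQ$. These elements have distinct discriminants, and their points tend to $p$ by Lemma \ref{dictionary}(1). So $p\in\poly_n(G)$. Rational points are dense in $P_u$ and $\poly_n(G)$ is closed, so $P_u\subseteq\poly_n(G)$.
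\end{proof}

\subsection{Upper and lower bounds}\label{bounds}

\begin{proposition}\label{upper}
For $p\in\cC$, the number of $\Gamma$-orbits on $V_\ZZ$ that meet $X^p\Omega_C$ is $\ll_CX^{\delta(p)}$.
\end{proposition}

\begin{proof}
On $X^p\Omega_{O(C)}$ we have $|v_\iota|\ll_CX^{w_\iota(p)}$, by Lemma \ref{key}(3). So this set has $\ll_C\prod_\iota\max\{1,X^{w_\iota(p)}\}$ integer points. Each of the orbits accounts for $\gg X^{\rho(p)}$ of them, by Lemma \ref{multiplicity}. Now use \eqref{delta}.
\end{proof}

For the lower bound, fix a nondegenerate $u\in V_\ZZ$. By Lemma \ref{key}(1), there are $0<\varepsilon<1$ and $C$, depending only on $u$, such that the cube $U=\{v:|v-u|_\infty\le\varepsilon\}$ lies in $\Omega_C$. Let $p\in P_u$, let $N$ be a positive integer, and let $J$ be a set of indices with
\[
\{\iota:u_\iota\ne0\}\subseteq J\subseteq\{\iota:w_\iota(p)\ge0\}.
\]
Put $w_J(p)=\sum_{\iota\in J}w_\iota(p)$ and
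\[
\Lambda(X)=\{v\in V_\ZZ\cap X^pU : v\equiv u \bmod N,\text{ and }v_\iota=0\text{ for }\iota\notin J\}.
\]

\begin{proposition}\label{lower}
There is a constant $c$, depending only on $u$, with the following property. For all large $X$, the set $\Lambda(X)$ has $\asymp_{u,N}X^{w_J(p)}$ elements, each of them defines a pair in $\cF(p,2c,cX)$, and each pair arises $\ll_uX^{\rho(p)}$ times.
\end{proposition}

\begin{proof}
The set $\Lambda(X)$ is a product of arithmetic progressions, one for each $\iota\in J$. If $w_\iota(p)=0$, the progression is $\{u_\iota\}$. If $w_\iota(p)>0$, it has $2\varepsilon X^{w_\iota(p)}/N+O(1)$ terms. This gives the count.

By Lemma \ref{dictionary}(1), there is $c=c(u)>1$ such that for every $v\in\Lambda(X)$,
\[
X/c\le\Delta\le cX,\qquad|\log\lambda_i(R_v)-p_i\log\Delta|\le c,\qquad|\log\lambda_j(S_v)-q_j\log\Delta|\le c.
\]
For $X\ge c^3$ we have $\log\Delta\ge\frac12\log(cX)$, so the pair lies in $\cF(p,2c,cX)$. The last claim is Lemma \ref{multiplicity}.
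\end{proof}

\begin{lemma}\label{galois}
There is a modulus $N$, depending only on $u$, such that every cycle type in $\Gal(u)$ occurs in $\Gal(v)$ whenever $v\equiv u\bmod N$.
\end{lemma}

\begin{proof}
For a prime $\ell\nmid\Disc v$, the ring $R_v/\ell R_v$ is a product of fields, whose degrees are the cycle lengths of a Frobenius element at $\ell$. Both this ring and $\Disc v\bmod\ell$ depend only on $v\bmod\ell$. By Chebotarev's theorem, each cycle type in $\Gal(u)$ is that of a Frobenius element at some $\ell\nmid\Disc u$. Choose one such prime for each type, and let $N$ be their product.
\end{proof}

\subsection{Computing density functions}\label{density}
From now on implied constants may depend on $p$ and $M$.

\begin{proof}[Proof of Theorem \ref{main}]
Outside $\poly_n$ or $\poly_n(S_n)$, the respective count is $O(1)$ by the definition of a limit point.

By Theorem \ref{support}, we can fix a finite list of elements $u$ such that each $\poly_n(G)$ is the union of the $P_u$ with $u$ in the list and $\Gal(u)=G$. Take $M_0$ at least as large as all the corresponding numbers $2c$ of Proposition \ref{lower}. Given $p\in\poly_n$, choose $u$ in the list with $p\in P_u$, and with $\Gal(u)=S_n$ if $p\in\poly_n(S_n)$. Take $N$ from Lemma \ref{galois}, and let $J=\{\iota:w_\iota(p)\ge0\}$.

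\emph{Lower bounds.} By Proposition \ref{lower} and \eqref{delta}, the set $\Lambda(X/c)$ yields $\gg X^{\delta(p)}$ pairs in $\cF(p,M,X)$. If $\Gal(u)=S_n$, the group of each of them contains an $n$-cycle, an $(n-1)$-cycle and a transposition. It is therefore $S_n$.

\emph{The exponent is positive.} By \eqref{scaling}, for each $s$ near $1$ the point $s^pu$ lies in $U$ and differs from $u$ only in coordinates of positive weight. Its distance from $X^{-p}\Lambda(X)$ therefore tends to $0$ as $X\to\infty$. The points $s^pu$ have distinct discriminants $s\Disc u$, so the number of values of $\Disc$ on $\Lambda(X)$ tends to infinity. By Proposition \ref{upper}, this forces $\delta(p)>0$.

\emph{Upper bounds.} For a pair in $\cF(p,M,X)$, the successive minima are within a factor $e^M$ of $\Delta^{p_i}$ and $\Delta^{q_j}$. If $Y/2<\Delta\le Y$, its orbit therefore meets $Y^p\Omega_{O(e^M)}$, by Lemma \ref{dictionary}(2). By Proposition \ref{upper} there are $\ll Y^{\delta(p)}$ such pairs. Since $\delta(p)>0$, summing over $Y=X,X/2,X/4,\dots$ gives $\#\cF(p,M,X)\ll X^{\delta(p)}$. This also bounds the subset $\cF(p,M,S_n,X)$.
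\end{proof}

In the remaining sections we enlarge $M_0$ a finite number of times, without further comment.

\section{Successive minima of cubic rings}\label{cubic}

This section proves Theorem \ref{cubicthm}.

\subsection{Computing $\poly_3(G)$}
Write $v=ax_1^3+bx_1^2x_2+cx_1x_2^2+dx_2^3$. On $\cC$, the weights of $a,b,c,d$ are $2p_1-p_2$, $p_1$, $p_2$ and $2p_2-p_1$. Only the first can be negative. So $P_u=\cC'$ if $u$ has $a\ne0$, as every irreducible form does, and $P_u=\cC$ for $u=x_1x_2(x_1+x_2)$. Theorem \ref{support} now gives the first assertion.

\subsection{Sieving for maximal orders}
Like \cite{V}, we use two facts of Davenport and Heilbronn; see \cite[\S3 and Proposition 29]{BST}. Let $\ell$ be a prime.
\begin{itemize}
\item[(a)] If $R_v$ is not maximal at $\ell$, then either $\ell\mid v$, or $v$ is $\Gamma$-equivalent to a form with $\ell^2\mid a$ and $\ell\mid b$.
\item[(b)] There are $O(X/\ell^2)$ orders in cubic fields that have $\Delta\le X$ and are not maximal at $\ell$, uniformly in $\ell$.
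\end{itemize}

Let $p\in\cC'$. The upper bounds follow from Theorem \ref{main}. For the lower bounds, form $\Lambda(X)$ with $u=x_1^3-x_1x_2^2-x_2^3$, with $N=30$, and with $J$ the set of all four indices. The form $u$ has discriminant $-23$. It is irreducible modulo $2$ and has exactly one root modulo $5$. So every $v\in\Lambda(X)$ has group $S_3$ and is maximal at $2$, $3$ and $5$. By Proposition \ref{lower}, it suffices to show that a positive proportion of the $\asymp X$ elements of $\Lambda(X)$ are maximal.

Let $n_a,n_b,n_d$ be the numbers of terms in the progressions for $a,b,d$. A form that is not maximal at some $\ell\ge7$ falls under one of three cases.

\emph{Case 1: $\ell\mid\gcd(a,b)$.} If $p_1=1/6$, then $a=1$ and this cannot happen. Otherwise $n_a$ grows like a positive power of $X$, and $\ell\le a\ll n_a\ll n_b$. The proportion of such forms is at most
\[
\sum_{7\le\ell\ll n_a}\Bigl(\frac1\ell+\frac1{n_a}\Bigr)\Bigl(\frac1\ell+\frac1{n_b}\Bigr)\le\sum_{\ell\ge7}\frac1{\ell^2}+o(1).
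\]

\emph{Case 2: $\ell\nmid\gcd(a,b)$ and $\ell^2\le n_d$.} The point $(1:0)$ is not a multiple root of $v$ modulo $\ell$. So (a) gives an integer $s$ with $\ell\mid3as^2+2bs+c$ and $\ell^2\mid v(s,1)$. Given $a,b,c$, the first condition allows at most two classes of $s$ modulo $\ell$. On each class $v(s,1)$ is constant modulo $\ell^2$, so the second condition fixes $d$ modulo $\ell^2$. The proportion of such forms is at most $\sum_{\ell\ge7}4/\ell^2$.

\emph{Case 3: $\ell^2>n_d$.} By (b), these primes together account for $\ll Xn_d^{-1/2}$ rings. Each arises $\ll X^{p_2-p_1}$ times. Since $n_d\asymp X^{2p_2-p_1}$, this gives $\ll X^{1-p_1/2}=o(X)$ forms.

The total proportion is at most $5\sum_{\ell\ge7}\ell^{-2}+o(1)\le5/6+o(1)$, as required.

Finally, let $p\notin\cC'$. Orders in cubic fields contribute $O(1)$ by the first assertion. Any other maximal cubic ring is the product of $\ZZ$ and a maximal quadratic ring. It contains an idempotent other than $0$ and $1$, so $\lambda_1\asymp1$ and $\lambda_2\asymp\Delta^{1/2}$, with absolute constants. Thus $(0,1/2)$ is the only limit point of these rings, and for large $X$ all those with $X/2\le\Delta\le X$ lie in $\cF((0,1/2),M,X)$. Fundamental discriminants have positive density, so the count at this point is $\asymp X$. \qed

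\section{Successive minima of quartic rings}\label{quartic}

Here and in \S\ref{quinticsec} we use the following consequence of Theorem \ref{par}(4).

\begin{lemma}\label{hyperplane}
If $\Gal(u)$ is transitive, then no geometric point of $Z_u$ lies on a hyperplane defined over $\QQ$.
\end{lemma}

\begin{proof}
Such a hyperplane would contain all $n$ points, but they span $\PP^{n-2}$.
\end{proof}

\subsection{Computing $\poly_4(G)$}
Write $A=\sum_{i\le j}a_{ij}x_ix_j$ and $B=\sum_{i\le j}b_{ij}x_ix_j$. The weights of $a_{ij}$ and $b_{ij}$ are $p_i+p_j-q_1$ and $p_i+p_j-q_2$.

\begin{proof}[Proof of Theorem \ref{quarticpoly}]
We apply Theorem \ref{support}. Let $u=(A,B)$ be nondegenerate, and let $p\in P_u$.
\begin{itemize}
\item[(i)] If $q_1>2p_1$, then $a_{11}=b_{11}=0$, so $(1:0:0)\in Z_u$. This point is reduced, so $a_{12}b_{13}\ne a_{13}b_{12}$. Hence $a_{12}b_{13}\ne0$ or $b_{12}\ne0$. Either way, $q_1\le p_1+p_2$ and $q_2\le p_1+p_3$.
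\item[(ii)] If $q_2>2p_2$, then $x_3\mid B$, so $Z_u$ meets the line $x_3=0$.
\item[(iii)] If $q_2>p_1+p_3$, then $b_{11}=b_{12}=b_{13}=0$. The conic $B=0$ is then a pair of lines, each containing two points of $Z_u$. The group $\Gal(u)$ preserves this partition, so it lies in a copy of $D_4$.
\item[(iv)] We always have $q_2\le p_2+p_3$, since otherwise $B=b_{33}x_3^2$ and $u$ is degenerate.
\end{itemize}
By Lemma \ref{hyperplane}, (i) and (ii) cannot occur for a transitive group. Case (iii) cannot occur for $S_4$. With (i) and (iv) for $\poly_4$, this proves the three inclusions from left to right.

Conversely, the four polytopes in the statement are, in order, the polytopes $P_u$ of
\begin{gather*}
(x_1^2-x_2x_3-x_3^2,\ x_1x_3-x_2^2),\qquad(x_1^2-x_2x_3,\ x_2^2-2x_3^2),\\
(x_1^2-x_2^2-x_3^2,\ x_2x_3),\qquad(x_1x_2,\ x_3(x_1+x_2+x_3)).
\end{gather*}
Each has four distinct zeros, so is nondegenerate. The zeros of the first are $(s^2:s:1)$ with $s^4=s+1$, so its group is $S_4$. The zeros of the second are $(s:s^2:1)$ with $s^4=2$, so its group is $D_4$.
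\end{proof}

\subsection{The density function of $D_4$}

\begin{proof}[Proof of Theorem \ref{dfour}]
Part (2) holds by definition. For (3), take $u=(x_1^2-x_2x_3,\ x_2^2-2x_3^2)$, so that $P_u=\poly_4(D_4)$. Take $N$ from Lemma \ref{galois}, and let $J$ index all the coordinates except $b_{11},b_{12},b_{13}$. For $v\in\Lambda(X)$, the group $\Gal(v)$ lies in a copy of $D_4$, as in (iii). It contains a $4$-cycle and a transposition, so it equals $D_4$. Since $w_J(p)-\rho(p)=\delta'(p)$, Proposition \ref{lower} gives (3).

In case (1) we have $q_2>p_1+p_3$, so the coordinates of negative weight are exactly $b_{11},b_{12},b_{13}$. Thus $\delta'(p)=\delta(p)$, and Theorem \ref{main} gives the matching upper bound.
\end{proof}

\section{Successive minima of quintic rings}\label{quinticsec}

Write $u(x)=(m_{ij})$. The coefficient of $x_k$ in $m_{ij}$ has weight $\frac12+p_k-q_i-q_j$. On $\cC$ this is nondecreasing in $k$ and nonincreasing in $i$ and $j$. The first half of the proof below reproves Bhargava's reducibility criteria \cite[Lemma 10]{quintic}. The example in the second half is modelled on Fess's construction for binary quintic forms, as presented in \cite[\S6]{V}. In the same way, our $S_4$ example above is modelled on Wood's construction for binary quartic forms \cite{wood}.

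\begin{proof}[Proof of Theorem \ref{quinticpoly}]
We again apply Theorem \ref{support}. Let $\Gal(u)$ be transitive, let $p\in P_u$, and suppose that \eqref{seven} fails for $(i,j,k)$. Let $L\cong\PP^{k-1}$ be the subspace on which $x_{k+1},\dots,x_4$ vanish. Then $m_{i'j'}$ vanishes on $L$ whenever $i'<j'$, $i'\ge i$ and $j'\ge j$. For $k\le3$ we find a geometric point of $L$ at which $u(x)$ has rank at most $2$. It lies in $Z_u$, contradicting Lemma \ref{hyperplane}.
\begin{itemize}
\item $(1,4,1)$: at the point $L$, the matrix is supported on its upper left $3\times3$ block.
\item $(2,3,1)$: at the point $L$, the matrix is supported on its first row and column.
\item $(1,5,2)$: on the line $L$, the last row and column vanish. Take a zero of the one remaining Pfaffian.
\item $(2,4,2)$: take a zero of $m_{23}$ on the line $L$, and argue as for $(2,3,1)$.
\item $(2,5,3)$: take a line in the plane $L$ on which $m_{15}=0$, and argue as for $(1,5,2)$.
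\item $(3,4,3)$: on the plane $L$, the lower right $3\times3$ block vanishes. Each Pfaffian is then zero or, up to sign, a $2\times2$ minor of the upper right $2\times3$ block. The $2\times3$ matrices of rank at most $1$ form a cone of codimension $2$, so these minors have a common zero on $L$.
\end{itemize}
In the last case, $(3,5,4)$, we have $m_{35}=m_{45}=0$ identically, so one of the Pfaffians is $m_{25}m_{34}$. By Lemma \ref{hyperplane}, one of these two factors is identically zero. The argument for $(2,5,3)$ or for $(3,4,3)$ then gives a contradiction. So \eqref{seven} holds on $\poly_5(G)$ for every transitive $G$.

Conversely, let $p\in\cC$ satisfy \eqref{seven}. By monotonicity, the coefficient of $x_k$ in $m_{ij}$ has nonnegative weight whenever $i+j\le k+4$. Hence $p\in P_u$ for
\[
u(x)=\begin{pmatrix}
0&-x_3-x_4&0&x_1&x_2\\
x_3+x_4&0&x_1&x_2&x_3\\
0&-x_1&0&x_3&x_4\\
-x_1&-x_2&-x_3&0&0\\
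-x_2&-x_3&-x_4&0&0
\end{pmatrix}.
\]
Three of its Pfaffians are $x_3^2-x_2x_4$, $x_2x_3-x_1x_4$ and $x_2^2-x_1x_3$. They cut out the twisted cubic $(s^3:s^2t:st^2:t^3)$. The other two are $x_1x_2-x_3x_4-x_4^2$ and $x_1^2-x_3^2-x_3x_4$. On the twisted cubic they become $tF$ and $sF$, where $F=s^5-st^4-t^5$. So $Z_u$ is the zero scheme of $F$. The polynomial $s^5-s-1$ is irreducible modulo $5$ and has irreducible factors of degrees $2$ and $3$ modulo $2$. Therefore $u$ is nondegenerate with group $S_5$, and $p\in\poly_5(S_5)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{III} M. Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann. of Math. (2) \textbf{159} (2004), 1329--1360.

\bibitem{IV} M. Bhargava, \emph{Higher composition laws IV: The parametrization of quintic rings}, Ann. of Math. (2) \textbf{167} (2008), 53--94.

\bibitem{quintic} M. Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. (2) \textbf{172} (2010), 1559--1591.

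\bibitem{BH} M. Bhargava and P. Harron, \emph{The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields}, Compos. Math. \textbf{152} (2016), 1111--1120.

\bibitem{BST} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. \textbf{193} (2013), 439--499.

\bibitem{chiche} V. Chiche-lapierre, Ph.D. thesis, University of Toronto. Cited here through \cite{V}.

\bibitem{DF} B. N. Delone and D. K. Faddeev, \emph{The theory of irrationalities of the third degree}, Translations of Mathematical Monographs 10, Amer. Math. Soc., 1964.

\bibitem{FV} S. Frengley and S. Vemulapalli, \emph{Tschirnhausen bundles of quintic covers of $\PP^1$}, arXiv:2507.06942.

\bibitem{siegel} C. L. Siegel, \emph{Lectures on the geometry of numbers}, Springer, 1989.

\bibitem{VV} R. Vakil and S. Vemulapalli, \emph{Tschirnhausen bundles of covers of the projective line}, arXiv:2410.22531.

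\bibitem{V} S. Vemulapalli, \emph{The successive minima of lattices arising from orders in low degree number fields}, arXiv:2404.18985. Also listed as \emph{The distribution of lattices arising from orders in low degree number fields}. Theorem numbers refer to the version with the former title.

\bibitem{wood} M. M. Wood, \emph{Quartic rings associated to binary quartic forms}, Int. Math. Res. Not. IMRN (2012), no. 6, 1300--1320.

\bibitem{WY} D. J. Wright and A. Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. \textbf{110} (1992), 283--314.

\end{thebibliography}

\end{document}
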